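\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bw}{\mathsf{bw}}
\newcommand{\bwp}{\mathsf{bw}^{+}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\ }

\title{Approximating branchwidth on extensions of planarity\\ without tangles or sphere cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Thilikos and Wiederrecht gave a cubic-time algorithm that approximates, up to an additive constant, the branchwidth of graphs excluding a toroidal graph and a projective-planar graph as minors. We give a simpler proof of this theorem. It starts from the same structure theorem, but needs no tangles, slopes, or sphere-cut decompositions. Instead we vary vertex weights continuously. For generic weights a single vertex set attains the branchwidth, and the non-planarity of $K_{3,3}$ limits how fast its weight can change. We obtain the stronger conclusion that every such graph has a \emph{planar subgraph} whose branchwidth is within an additive constant of its own. We also replace a clique-sum lemma of the original argument that is false as stated.
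\end{abstract}

\section{Introduction}

Branchwidth, defined by Robertson and Seymour~\cite{RS}, measures how well the edges of a graph can be split recursively along small vertex separators. It lies within a constant factor of treewidth. Estimates that may lose a constant factor can therefore be borrowed from the theory of treewidth, but estimates with only an additive error require arguments of their own. This paper gives elementary arguments of that kind.

\subsection{Algorithms for branchwidth}

\paragraph{Planar graphs.}
Seymour and Thomas~\cite{ST} showed that computing branchwidth is $\mathsf{NP}$-hard in general and that their Ratcatcher algorithm solves the planar case in polynomial time.

\paragraph{Graphs excluding a minor.}
Feige, Hajiaghayi, and Lee~\cite{FHL} gave a constant-factor approximation for every proper minor-closed class. Gorsky, Stamoulis, Thilikos, and Wiederrecht~\cite{GSTW} made the factor depend only on the Euler genus of the excluded graph. Marx, Pilipczuk, and W\k{e}grzycki~\cite{MPW} made it an absolute constant.

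\subsection{Additive approximation}

When a toroidal graph and a projective-planar graph are both excluded, the error can be made additive. This is the main theorem of Thilikos and Wiederrecht~\cite[Theorem~1.1]{TW}, and it is the result that we reprove. Throughout, $n=|V(G)|$.

\begin{theorem}\label{thm:main}
Let $H_1$ be embeddable in the torus, let $H_2$ be embeddable in the projective plane, and let $k=|V(H_1)|+|V(H_2)|$. Given $H_1$, $H_2$, and a graph $G$ with neither of them as a minor, one can compute in time $2^{2^{\poly(k)}}n^3$ a number $b$ with $b\le\bw(G)\le b+2^{\poly(k)}$.
\end{theorem}

The approximation scheme of~\cite[Theorem~1.3]{TW} is deduced there from this statement, and that deduction is unchanged.

\subsection{The combinatorial result}

A \emph{handle wall} or \emph{crosscap wall} of order $k$ is a subdivided cylindrical wall with $k$ cycles, together with paths that join vertices of one boundary cycle through a handle or a crosscap. The exact graphs are defined in~\cite[Section~2.1]{TW}. We use them only through Propositions~\ref{prop:walls} and~\ref{prop:structure}.

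\begin{theorem}\label{thm:subgraph}
Given a graph $G$ and an integer $k$, one can find in time $2^{2^{\poly(k)}}n^3$ either a handle wall or crosscap wall of order $k$ in $G$, or a planar subgraph $Q$ of $G$ with $\bw(G)\le\bw(Q)+2^{\poly(k)}$.
\end{theorem}

This strengthens~\cite[Theorem~1.5]{TW}. The subgraph promised there has a tree decomposition of adhesion at most three whose torsos are planar minors of it; here one bag suffices.

Like~\cite{TW}, we start from the structure theorem of~\cite{TW2}, which cuts $G$ into pieces that are planar apart from a few apices and vortices. That theorem says nothing about branchwidth, and two tasks remain.

\paragraph{Deleting the vortices.}
The central task is to show that vortices contribute only an additive constant. We know of two earlier proofs. The one in~\cite{TW} passes from branchwidth to a tangle, from the tangle to a slope in the radial graph, and back. It imports the duality theorem of~\cite{RS} and the correspondence between tangles and slopes from~\cite{ST}. The one in~\cite{GSTW} inserts the vortices into an optimal sphere-cut decomposition, whose existence again comes from~\cite{ST}. Both must first arrange that the plane graph is sufficiently connected.

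Our proof works directly from the definition of branchwidth and has no connectivity assumptions. We represent a vortex by heavy vertices of degree at most two on one face, and lower their weight continuously to zero. At all but finitely many moments, exactly one vertex set has weight equal to the branchwidth. A single exchange shows that this set contains only a bounded number of the heavy vertices (Lemma~\ref{lem:critical}). So the branchwidth falls at a bounded rate.

\paragraph{Combining the pieces.}
For the second task, \cite[Lemma~2.9]{TW} asserts that if $\bw(G)$ exceeds the adhesion of a tree decomposition, then some torso has branchwidth at least $\bw(G)$. The cube is a counterexample. Take one colour class as a central bag, and the closed neighbourhoods of the other four vertices as leaves. The adhesion is $3$ and every torso is $K_4$, of branchwidth $3$, while the cube has branchwidth $4$~\cite{BT}. We glue along hyperedges instead of cliques, and then realize the hyperedges of size three by small planar subgraphs of $G$.

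\paragraph{Borrowed ideas.}
The exchange in Lemma~\ref{lem:critical} is related to the rearrangements that produce bond carvings~\cite{ST} and connected branch decompositions~\cite{FFT}. The new point is that, with generic weights, it is needed at only one separation. Splitting a vertex along its rotation is borrowed from the medial graph, as used in~\cite{ST}. Charging a vortex to its boundary is standard for treewidth~\cite{DFHT}; see~\cite{MPW} for the weighted setting. Gluing along hyperedges is also standard, and Lemma~\ref{lem:gadget} is a small instance of the titanic separations of~\cite{RS}. We prove all that we use of these ideas.

Section~\ref{sec:alg} reduces both theorems to Theorem~\ref{thm:engine}, which is proved in Section~\ref{sec:proof}.

\section{Decompositions and algorithms}\label{sec:alg}

\subsection{Branchwidth of hypergraphs}

A \emph{hypergraph} $F$ has a finite vertex set $V(F)$ and a finite family $E(F)$ of vertex sets, its \emph{edges}. Edges may be repeated. Empty edges affect nothing and are discarded. Each vertex $v$ has a real weight $w(v)\ge0$, equal to $1$ unless we call $F$ \emph{weighted}, and the weight of a vertex set is the sum of its weights. We write $F+e$ for $F$ with an extra edge $e$. We write $F\setminus Y$ for the result of removing the vertices of $Y$ from $V(F)$ and from every edge. Connectivity in $F$ refers to the graph obtained by turning each edge into a clique.

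For $X\subseteq E(F)$, let $V(X)$ be the union of the edges in $X$. We say that $X$ \emph{misses} the vertices outside $V(X)$. The \emph{boundary} of $X$ is $\partial X=V(X)\cap V(E(F)\setminus X)$, and its \emph{order} is $w(\partial X)$. For $S\subseteq V(F)$, the \emph{$S$-bridges} are the classes of the equivalence relation on $E(F)$ generated by sharing a vertex outside $S$. In a graph $G$, an $S$-bridge is a single edge inside $S$ or the set of all edges meeting one component of $G-S$.

\begin{definition}[Branchwidth]
A \emph{branch decomposition} of $F$ is a tree whose leaves are the edges of $F$ and whose other nodes have degree three. Each tree edge \emph{displays} the two sets of leaves that it separates. The \emph{branchwidth} $\bw(F)$ is the least $k\ge0$ such that some branch decomposition displays only sets of order at most $k$; it is $0$ if $|E(F)|\le1$. We let $\bwp(F)$ be the maximum of $\bw(F)$ and the weights of the edges of $F$.
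\end{definition}

As in~\cite{OS}, a set $X\subseteq E(F)$ is \emph{$k$-branched} if it has order at most $k$ and either $|X|\le1$ or $X$ is the disjoint union of two non-empty $k$-branched sets. Every set displayed by an optimal decomposition is $\bw(F)$-branched. Conversely, if $E(F)$ is the disjoint union of at most three $k$-branched sets, then $\bw(F)\le k$.

A \emph{model} of $F$ in $F'$ assigns a connected set $\pi(u)\subseteq V(F')$ to each vertex $u$ of $F$, and an edge $e'$ of $F'$ to each edge $e$ of $F$, so that
\begin{itemize}
\item $e'$ meets $\pi(u)$ for every $u\in e$, and
\item for each $v\in V(F')$, the set $\{u: v\in\pi(u)\}$ weighs at most as much as $v$.
\end{itemize}

\begin{lemma}\label{lem:basic}
Let $F$ and $F'$ be weighted hypergraphs.
\begin{enumerate}
\item[(a)] $\bwp(F)\le\bwp(F\setminus Y)+w(Y)$ for every $Y\subseteq V(F)$.
\item[(b)] Suppose that $e=V(F)\cap V(F')$ is an edge of both and that the weights agree on $e$. Remove one copy of $e$ from each and take the union. The result has $\bwp$ at most $\max\{\bwp(F),\bwp(F')\}$.
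\item[(c)] If $F$ has a model in $F'$, then $\bwp(F)\le\bwp(F')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the same decomposition. For (b), let $k$ be the maximum. The sets $E(F)\setminus\{e\}$ and $E(F')\setminus\{e\}$ are $k$-branched. They remain so in the union, where none of their subsets gains a boundary vertex.

For (c), let $k=\bwp(F')$ and let $X$ be the preimage of a set $X'\subseteq E(F')$. If $u\in\partial X$, then $\pi(u)$ meets an edge in $X'$ and an edge outside $X'$. Being connected, it meets $\partial X'$. Thus the order of $X$ is at most that of $X'$. If $X'=\{e'\}$, then $w(V(X))\le w(e')\le k$, so $X$ is $k$-branched and its edges have weight at most $k$. By induction, the preimage of every $k$-branched set is $k$-branched.
\end{proof}

For graphs, $\bwp$ and $\bw$ differ by at most two, and by (c) parallel edges do not affect $\bwp$. We may therefore assume that input graphs are simple. We also use the standard fact that $\bw$ does not increase when taking minors.

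\subsection{Almost planar torsos}

Let $(T,\beta)$ be a tree decomposition of $G$. Its \emph{adhesion sets} are the sets $\beta(t)\cap\beta(t')$ for $tt'\in E(T)$, and its \emph{adhesion} is their largest size. The \emph{torso} at $t$ is $G[\beta(t)]$ with each adhesion set at $t$ made a clique.

\begin{definition}[Almost planar graphs]\label{def:almost}
A graph $J$ is \emph{$q$-almost planar} if there is a set $A$ of at most $q$ \emph{apices} such that $J-A=P\cup J_1\cup\dots\cup J_\ell$ with $\ell\le q$, where the following hold.
\begin{enumerate}
\item The \emph{plane part} $P$ is a simple graph embedded in the sphere. The \emph{vortices} $J_i$ are pairwise disjoint outside $V(P)$.
\item There are disjoint open disks $\Delta_1,\dots,\Delta_\ell$ avoiding $P$. The boundary circle of $\Delta_i$ meets $P$ exactly in $Y_i=V(J_i)\cap V(P)=\{v^i_1,\dots,v^i_{n_i}\}$, in this order.
\item Each $J_i$ has a path decomposition $(X^i_1,\dots,X^i_{n_i})$ with $v^i_j\in X^i_j$ and $|X^i_j|\le q$.
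\end{enumerate}
We write $Z=\bigcup_iV(J_i)$. A triangle of $P$ is \emph{empty} if one of its two open sides contains no vertex and no disk $\Delta_i$. That side is then a face of $P$.
\end{definition}

We rely on three external results, all of which are also inputs to~\cite{TW}.

\begin{proposition}[Seymour and Thomas~\cite{ST}]\label{prop:rat}
The branchwidth of a planar graph can be computed in cubic time.
\end{proposition}

\begin{proposition}[Gavoille and Hilaire~\cite{GH}]\label{prop:walls}
There is a constant $c$ such that every graph $H$ embeddable in the torus (resp.\ the projective plane) is a minor of every handle wall (resp.\ crosscap wall) of order at least $c|V(H)|^2$.
\end{proposition}

\begin{proposition}[Structure theorem~\cite{TW2}]\label{prop:structure}
There is $q=2^{\poly(k)}$ such that, given $G$ and $k$, one can find in time $2^{2^{\poly(k)}}n^3$ either a handle wall or crosscap wall of order $k$ in $G$, or a tree decomposition of $G$ of adhesion at most $q$ together with a $q$-almost planar representation of each torso.
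\end{proposition}

This is the spherical case of the theorem of~\cite{TW2}. The form quoted in~\cite[Proposition~3.4]{TW} adds that the plane parts are minors of $G$ and overlap in cliques of size at most three. We need neither addition. We may assume that the tree has at most $n$ nodes, since absorbing a bag into a neighbouring bag that contains it can only delete edges from torsos.

\subsection{The approximation algorithm}

Everything specific to branchwidth is contained in the next statement.

\begin{theorem}\label{thm:engine}
Suppose that $G$ is given with a tree decomposition that has at most $n$ nodes and adhesion at most $q$, and with a $q$-almost planar representation of each torso. Then one can find in time $\poly(q)\,n^3$ a planar subgraph $Q$ of $G$ with $\bw(G)\le\bw(Q)+38(q+4)^5$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:subgraph}]
Run the algorithm of Proposition~\ref{prop:structure}. If it returns a tree decomposition, apply Theorem~\ref{thm:engine}. The additive error is $38(q+4)^5=2^{\poly(k)}$.
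\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:subgraph} with $\lceil ck^2\rceil$ in place of $k$. By Proposition~\ref{prop:walls} it cannot return a wall, so it returns a planar subgraph $Q$. Output $b=\bw(Q)$, computed by Proposition~\ref{prop:rat}.
\end{proof}

\section{Proof of Theorem~\ref{thm:engine}}\label{sec:proof}

We first show that the vertices of one face can be deleted at an additive cost. We then deduce the same for vortices, and finally construct the planar subgraph.

\subsection{Deleting a face}

A set $Y\subseteq V(F)$ is \emph{facial} if the vertex--edge incidence graph of $F$, together with a new vertex $h$ adjacent to all of $Y$, is planar.

\begin{lemma}\label{lem:critical}
Let $F$ be a weighted hypergraph in which distinct vertex sets have distinct weights, and let $S$ be the vertex set with $w(S)=\bw(F)$. Let $L$ be a facial set whose vertices each lie in at most two edges. Then $|S\cap L|\le2$ or $S$ is contained in an edge.
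\end{lemma}

\begin{proof}
Suppose that $S$ lies in no edge and contains distinct $x,y,z\in L$. Put $k=w(S)$. Call a set of edges \emph{cheap} if it is $k'$-branched for some $k'<k$. We obtain a contradiction by partitioning $E(F)$ into at most three cheap sets.

An optimal decomposition displays a set of order $k$, whose boundary must be $S$. Hence every $S$-bridge $D$ lies in a $k$-branched set $X$ with $\partial X=S$. For $X'\subseteq X$ we have $\partial(X'\cap D)\subseteq\partial X'$. Indeed, a vertex of $\partial(X'\cap D)$ lies in an edge outside $X$ if it belongs to $S$, and in an edge of $D\setminus X'$ if it does not. So $D$ is $k$-branched. Every non-empty proper subset of $D$ has a boundary vertex outside $S$, so its order is not $k$. This has two consequences.
\begin{enumerate}
\item[(i)] A union of $S$-bridges that misses a vertex of $S$ is cheap. Indeed, each of these bridges is cheap, and as we add them one at a time the boundary stays a proper subset of $S$.
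\item[(ii)] Every $S$-bridge is the disjoint union of two cheap sets. For a bridge with one edge, use (i) and the empty set.
\end{enumerate}

If every bridge misses one of $x,y,z$, we sort the bridges accordingly into three sets, which are cheap by (i). So some bridge $D$ misses none of them. As $x,y,z\in L\cap\partial X$, each of them lies in exactly one edge outside $D$. Let $A$ be the edge set of the component of $E(F)\setminus D$ that contains $x$, and let $B=E(F)\setminus(A\cup D)$. Both are unions of bridges, and $V(A)\cap V(B)=\emptyset$.

The set $B$ misses $x$. The set $A$ misses $y$ or $z$, since otherwise
\[
\{h\},\qquad D\cup(V(D)\setminus S),\qquad A\cup(V(A)\setminus\{x,y,z\})
\]
would be disjoint connected sets in the extended incidence graph, each adjacent to $x$, $y$, and $z$. This would be a $K_{3,3}$ minor. Thus $A$ and $B$ are cheap by (i).

By (ii), $D$ is the disjoint union of cheap sets $C_1$ and $C_2$. We claim that
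\[
w(\partial(A\cup C_1))+w(\partial(A\cup C_2))=w(\partial C_1)+w(\partial C_2).
\]
A vertex missed by $A$ lies in $\partial(A\cup C_i)$ exactly when it lies in $\partial C_i$. Any other vertex is missed by $B$, so it lies in $\partial(A\cup C_i)=\partial(B\cup C_{3-i})$ exactly when it lies in $\partial C_{3-i}$. This proves the claim. The right side is less than $2k$. So for some $i$ the complementary sets $A\cup C_i$ and $B\cup C_{3-i}$ have order less than $k$, and both are cheap.
\end{proof}

\begin{lemma}\label{lem:face}
Let $F$ be a weighted hypergraph with edges of size at most three, and let $Y$ be a facial set whose vertices each have weight at most $W$. Then $\bwp(F)\le\bwp(F\setminus Y)+6W$.
\end{lemma}

\begin{proof}
Fix a plane drawing of the incidence graph together with $h$. For each $v\in Y$, let $h,e_1,\dots,e_d$ be its neighbours in cyclic order. Replace $v$ by new vertices $v_0,\dots,v_d$, putting $v_{i-1}$ and $v_i$ into $e_i$. Call the result $F'$ and the set of all new vertices $L$. The edges of $F'$ have size at most six, and each vertex of $L$ lies in at most two of them. Moreover $L$ is facial: draw $v_0,\dots,v_d$ in the $d+1$ angles at $v$, and join them to $h$ along the old edge $vh$.

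Let $w_0$ be zero on $L$ and equal to $w$ elsewhere, and obtain $w_\lambda$ from $w_0$ by adding $\lambda$ at each vertex of $L$. Then $(F',w_0)$ has the same $\bwp$ as $F\setminus Y$. The sets $\{v_0,\dots,v_d\}$ give a model of $F$ in $(F',w_W)$. From $w_0$ to $w_W$ the weight of an edge grows by at most $6W$. So it suffices to show that $\varphi(\lambda)=\bw(F',w_\lambda)$ satisfies
\[
\varphi(W)\le\varphi(0)+6W.
\]

Branchwidth is continuous in the weights, so we may perturb $w_0$ and assume that distinct vertex sets have distinct $w_0$-weights. Then any two of the affine functions $\lambda\mapsto w_\lambda(S)$, for $S\subseteq V(F')$, agree at most once. These finitely many points cut $[0,W]$ into intervals, inside each of which the functions are strictly ordered in a fixed way. On each interval, therefore, $\varphi(\lambda)=w_\lambda(S)$ for one fixed set $S$. The derivative of $\varphi$ there is $|S\cap L|$, which is at most six by Lemma~\ref{lem:critical}.
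\end{proof}

\subsection{From faces to vortices}

\begin{lemma}\label{lem:vortex}
Let $J$ be $q$-almost planar, with the notation of Definition~\ref{def:almost}. Let $F$ be a hypergraph on $V(J)$ whose edges are cliques of $J$. Suppose that every clique of $P$ that has at least three vertices and lies in an edge of $F$ is an empty triangle. Then
\[
\bwp(F)\le\bwp(F\setminus(A\cup Z))+37q^5.
\]
\end{lemma}

\begin{proof}
We model the vortices on their boundary $Y=\bigcup_iY_i$. Obtain $P^+$ from $P$ by drawing each missing edge $v^i_jv^i_{j+1}$ in $\Delta_i$, close to its boundary. For $u\in Z$ put $I(u)=\{v^i_j:u\in X^i_j\}$. This set is connected in $P^+[Y]$: it is an interval for each vortex containing $u$, and if $u\in Y$ then all these intervals contain $u$. If $x,u\in Z$ are adjacent in $J$, then they share a bag or are adjacent in $P$, so $I(x)\cup I(u)$ is connected. Each vertex of $Y$ lies in at most $q^2$ sets $I(u)$.

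A subgraph of $J-A$ with $m\ge1$ vertices has fewer than $3m+q(q-1)m\le3q^2m$ edges. We can therefore order $Z$ so that each vertex has fewer than $6q^2$ later neighbours. For $u\in Z$, let $\pi(u)$ be the union of $I(u)$ and the sets $I(x)$ of all earlier neighbours $x$ of $u$. Each $\pi(u)$ is connected in $P^+[Y]$, and each vertex of $Y$ lies in at most $W=6q^4$ of these sets. For $u\in V(P)\setminus Z$, put $\pi(u)=\{u\}$.

Consider an edge $e$ of $F\setminus A$. If $e\cap Z=\emptyset$, put $e'=e$. Otherwise let $x$ be the first vertex of $e\cap Z$. Choose $y\in I(x)$, with $y=x$ if $x\in Y$, and put $e'=(e\setminus Z)\cup\{y\}$. In both cases $e'$ meets $\pi(u)$ for every $u\in e$. Every edge of $J-A$ with an end outside $Z$ belongs to $P$. So $e'$ is a single vertex or a clique of $P$ contained in $e$; thus it is a vertex, an edge, or an empty triangle of $P$.

Let $F'$ be the hypergraph on $V(P)$ whose edges are the sets $e'$ and the edges of $P^+[Y]$, each taken once. Give it weight $W$ on $Y$ and weight $1$ elsewhere. We have constructed a model of $F\setminus A$ in $F'$. Each $Y_i$ is facial in $F'$: draw the incidence graph along $P^+$, with each triple in its empty face, and put $h$ in $\Delta_i$. Deleting vertices preserves this property. Lemma~\ref{lem:basic} and one application of Lemma~\ref{lem:face} per vortex now give
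\[
\bwp(F)\le q+\bwp(F')\le q+6qW+\bwp(F'\setminus Y).
\]
Every edge of $F'\setminus Y$ is an edge of $F\setminus(A\cup Z)$, so Lemma~\ref{lem:basic}(c) finishes the proof.
\end{proof}

\subsection{From hypergraphs to subgraphs}

The last ingredient says that a claw with one extra edge can stand in for an edge of size three.

\begin{lemma}\label{lem:gadget}
Let $\Gamma=\{sx,sy,sz,yz\}$ be a set of four edges of a hypergraph $F$, on four distinct vertices, where $s$ lies in no other edge. Obtain $F'$ by deleting $s$ and replacing $\Gamma$ by the edge $\{x,y,z\}$. Then $\bw(F')\le\max\{\bw(F),3\}$.
\end{lemma}

\begin{proof}
Let $k=\max\{\bw(F),3\}$. Any four leaves of a branch decomposition are split two against two by some tree edge. So $E(F)$ has a partition into $k$-branched sets $X_1,X_2$, each with two edges of $\Gamma$.

Let $X\subseteq X_i$. A vertex of $\partial_{F'}(X\setminus\Gamma)$ that is not in $\partial_FX$ is one of $x,y,z$ and has all its edges in $X$. There is at most one such vertex, because any two of $x,y,z$ together meet three edges of $\Gamma$. If there is one, then $X$ contains some but not all of the edges at $s$, so $s\in\partial_FX$. Hence $|\partial_{F'}(X\setminus\Gamma)|\le|\partial_FX|$. It follows that $X_1\setminus\Gamma$, $X_2\setminus\Gamma$, and the new edge form a partition of $E(F')$ into three $k$-branched sets.
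\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:engine}]
Let $(T,\beta)$ be the given decomposition. When a node $t$ is fixed, $A$, $P$, and $Z$ refer to its torso.

\step{Step 1: making all triangles empty.}
Suppose that at some node $t$ the graph $P$ has a triangle $K$ that is not empty. Replace $t$ by two adjacent nodes, one for each side of $K$. The bag of each consists of $A\cup K$ and the vertices of $P$ and of the vortices on that side. Every clique of the old torso lies in one of the two bags, so the former neighbours of $t$ can be reattached. Both new torsos are $q$-almost planar with the same apex set $A$.

Such a split divides the number $|V(P)|+\ell-3$ into two positive summands. The bags initially have total size at most $(q+1)n$, so after $\Ocal(qn)$ splits all triangles are empty. If some $P$ now contains $K_4$, then $P=K_4$ and there are no vortices, and we move these four vertices to $A$. Put $r=q+4$. The adhesion is now at most $r$, every torso is $r$-almost planar, and every clique of size at least three in a plane part is an empty triangle.

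\step{Step 2: a planar subgraph for each node.}
Fix a node $t$. For a $\beta(t)$-bridge $B$ of $G$, the set $V(B)\cap\beta(t)$ is a clique of the torso. Its part outside $A\cup Z$ is a clique of $P$, which we call the \emph{trace} of $B$. For a trace $K$, let $G_K$ be the graph formed by all bridges with trace $K$, with $A\cup Z$ deleted. These graphs are disjoint outside $\beta(t)$. We select a subgraph of $G_K$ whenever $|K|\ge2$.
\begin{itemize}
\item If $|K|=2$, select a path between the two vertices of $K$.
\item If $|K|=3$, some component of $G-\beta(t)$ is adjacent to all of $K$. In $G_K$, select three paths from a vertex $s_K$ of that component to the three vertices of $K$, disjoint except at $s_K$. We call them \emph{legs}. The trace $K$ is \emph{thin} if $G_K-s_K$ has no path between two vertices of $K$. Otherwise $K$ is \emph{thick}, and we also select a path of $G_K-s_K$ that joins two different legs and is internally disjoint from all three.
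\end{itemize}
Let $Q_t\subseteq G$ be the union of the selected subgraphs. It is planar, since each of them can be drawn along the edge $K$ of $P$ or in the empty face bounded by $K$. Contract each of them, keeping the vertices of $K$ distinct: a path to an edge, the legs of a thin trace to a claw, and the subgraph of a thick trace to a claw with an edge between two leaves. Keeping parallel edges, we obtain a minor $M_t$ of $Q_t$ of size $\Ocal(|\beta(t)|)$.

\step{Step 3: a hypergraph for each node.}
Let $U=\beta(t)\cup\{s_K:K\text{ is thin}\}$. Let $F_t$ be the hypergraph on $U$ with one edge $e_B=V(B)\cap U$ for each $U$-bridge $B$ of $G$. We claim that
\begin{equation}\label{eq:local}
\bwp(F_t)\le\bw(M_t)+3+37r^5.
\end{equation}

A thin trace $K$ belongs to only one $\beta(t)$-bridge, since a second one would connect $K$ while avoiding $s_K$. This bridge misses $Z$, because $P$ has no $K_4$. It falls apart into $U$-bridges $B$ for which $e_B$ consists of $s_K$, at most one vertex of $K$, and some apices. All other $\beta(t)$-bridges are also $U$-bridges.

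For each thin $K$, add $s_K$ to the torso, join it to $K\cup A$, and draw it in the empty face of $K$. The resulting graph is $r$-almost planar, and the edges of $F_t$ are cliques in it. A triangle of its plane part that lies in an edge of $F_t$ contains no $s_K$ and is not a thin trace, so it is still empty. No edge of $F_t$ contains a $K_4$ of the plane part. Lemma~\ref{lem:vortex} therefore gives $\bwp(F_t)\le\bwp(F_t\setminus(A\cup Z))+37r^5$.

Now apply Lemma~\ref{lem:gadget} to $M_t$ at every thick trace, and add an isolated edge $\{v\}$ for each $v\in U$ that lies in no edge. The result $M^*$ has $\bwp(M^*)\le\max\{\bw(M_t),3\}$. Every edge of $F_t\setminus(A\cup Z)$ is a single vertex, a trace of size two, a thick trace, or an edge of the claw of a thin trace. It is thus contained in an edge of $M^*$, and Lemma~\ref{lem:basic}(c) gives~\eqref{eq:local}.

\step{Step 4: gluing.}
Root $T$. Let $V_t$ be the union of the bags at $t$ and its descendants. Let $\sigma_t$ be the adhesion set between $t$ and its parent, with $\sigma_t=\emptyset$ at the root. Put $k=r+\max_t\bwp(F_t)$. We show by induction from the leaves that
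\[
\bwp(G[V_t]+\sigma_t)\le k.
\]

Fix $t$ and let $U$ be as in Step~3. The edge set of $G[V_t]$ is a union of $U$-bridges $B$. Let $F$ be the hypergraph whose edges are the corresponding sets $e_B$ and $\sigma_t$. Parts (a) and (c) of Lemma~\ref{lem:basic} give $\bwp(F)\le r+\bwp(F\setminus\sigma_t)\le k$. We obtain $G[V_t]+\sigma_t$ from $F$ by gluing on each hypergraph $B+e_B$ along $e_B$. By Lemma~\ref{lem:basic}(b), it suffices to show that $\bwp(B+e_B)\le k$.

This is clear if $B$ is a single edge. Otherwise $B$ is part of a $\beta(t)$-bridge that lies in $G[V_{t'}]$ for a child $t'$ of $t$. By induction it is enough to find a model of $B+e_B$ in $G[V_{t'}]+\sigma_{t'}$. Map $e_B$ to $\sigma_{t'}$, and map all other edges and all vertices to themselves, with one exception. If $e_B$ contains a vertex $s_K$, choose $y\in K\setminus e_B$ and let $\pi(s_K)$ be the vertex set of the leg ending at $y$. This leg lies in a different $U$-bridge, so it meets $V(B)$ only in $s_K$. As $y\in\sigma_{t'}$ and $e_B\setminus\{s_K\}\subseteq\sigma_{t'}$, we have a model.

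At the root, together with~\eqref{eq:local}, this yields $\bw(G)\le k\le\max_t\bw(M_t)+38r^5$.

\step{Step 5: the algorithm.}
Compute every $\bw(M_t)$ by Proposition~\ref{prop:rat}, and output $Q=Q_t$ for a node attaining the maximum. Since $\bw(M_t)\le\bw(Q_t)$, this subgraph is as required.

Each split in Step~1 is found in time $\poly(q)\,n^2$ by inspecting the $\Ocal(n)$ triangles of $P$. Afterwards, both the number of bags and their total size are at most $\poly(q)\,n$. Each pair $Q_t,M_t$ is built by graph searches in time $\poly(q)\,n^2$. The calls to Proposition~\ref{prop:rat} take total time $\sum_t\Ocal(|\beta(t)|^3)\le\poly(q)\,n^3$.
\end{proof}

\section{Conclusion}

Given the structure theorem, the additive estimate follows from the definition of branchwidth and elementary facts about plane graphs. The Ratcatcher algorithm is needed only to evaluate the branchwidth of planar graphs, and plays no part in showing that a suitable planar subgraph exists.

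We did not optimize the error $\Ocal(q^5)$. It is larger than the $\Ocal(q^3)$ stated in~\cite{TW}, but both are $2^{\poly(k)}$. The continuity argument in Lemma~\ref{lem:face} belongs to the analysis only. It does not by itself construct a branch decomposition efficiently, as the sphere-cut method of~\cite{GSTW} does for vortices. Our argument also does not settle the conjecture of~\cite{TW} that branchwidth is exactly computable in polynomial time when the excluded minor embeds in both the torus and the projective plane.

\end{document}
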